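# A Short Proof of the Capacity Limits of Multiuser Multiantenna Cognitive Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a cognitive network with $n$ users and an $m$-antenna base station that must meet $K$ interference constraints. Li and Nosratinia showed that its sum throughput grows as $\frac{m}{K+1}\log n$ in the uplink and as $m\log\log n$ in the downlink, and that these rates are optimal. We give short, elementary proofs of these results, including their explicit constants. The uplink converse follows from one pointwise inequality, uplink achievability from one second moment, and the downlink result from one tail probability. No limit theorem for order statistics, extreme values or random matrices is needed. The proofs also sharpen the results. The remainder in the uplink converse drops from $O(\log\log n)$ to $O(1)$, and the throughput of each achievable scheme is determined up to $o(1)$.

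## I. Introduction

In underlay spectrum sharing, an unlicensed (secondary) system may use a licensed band provided that its interference at every licensed (primary) receiver stays below a tolerance $\Gamma$. A secondary system with many users can turn fading to its advantage, since at any time some of its users are almost inaudible to the primary.

Li and Nosratinia [1] determined how much throughput this yields when both base stations have multiple antennas. This paper gives a simpler proof of their result, for the same model and the same transmission schemes. References to [1] are to its arXiv text of August 2010.

The results are summarized below. Here $K$ is the number of primary users if the primary is a downlink, and the number of primary base station antennas if it is an uplink.

- **Secondary uplink (MAC):** Threshold-based user selection achieves $\frac{m}{K+1}\log n+O(1)$, and we identify the constant term (Theorem 1). No policy improves on it by more than a constant (Theorem 2). This gives Theorems 1–3 of [1], once a factor $m$ that was dropped there is restored (Remark 2).
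- **Secondary downlink (broadcast):** Random beamforming achieves $m\log\log n+O(1)$, and we again identify the constant term (Theorem 3). This gives Theorems 4 and 5 of [1].

The closest earlier work, besides [1], is that of Jamal et al. [2], who obtain single-antenna scaling laws in probability from the concentration of sums of lower order statistics. Zhang et al. [3] derive optimal power control for the single-antenna cognitive MAC. Nekouei et al. [4] use extreme order statistics to obtain scaling laws under average power constraints.

Our proofs depart from [1] in three places. First, the converse in [1] bounds the total transmit power through a chain of linear programs and the estimates of [2]. It then bounds the strongest forward channel by extreme value theory and combines the two bounds over four events. We bound the expected received power directly, by comparing each user's ratio of cross gain to forward gain with a fixed threshold. Second, achievability in [1] uses a matrix convexity lemma and a channel hardening theorem for Wishart matrices. We use a chord of the scalar logarithm and a variance. Third, the downlink proof in [1] uses a refined expansion around the Gumbel law for two auxiliary variables. We evaluate one tail probability at one point.

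Several ingredients are borrowed. The determinant–trace bound and the summing of the interference constraints appear in [1]. Comparing an arbitrary feasible selection with a fixed threshold is the idea behind the Bruss–Robertson inequality [5], [6]. Our converse is a weighted form of that idea, closely related to Lagrangian relaxation of random knapsack problems [7]. The downlink tail calculation is of the kind used by Sharif and Hassibi [8], and the bound $\mathcal R_I$ below is due to Oyman et al. [9].

Throughout, $|\cdot|$ denotes cardinality or the Euclidean norm, $\|\cdot\|_F$ is the Frobenius norm, $\gamma$ is Euler's constant, and logarithms are natural. The tolerance $\Gamma>0$ may depend on $n$ but stays bounded. All other system parameters are fixed and positive. Constants implied by $O(\cdot)$ may depend on these parameters and on the bound for $\Gamma$.

Section II gives the model, Section III treats the uplink, and Section IV treats the downlink. Section V concludes, and the appendices contain the proofs.

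## II. System Model

The secondary has $n$ single-antenna users and a base station with $m$ antennas. The primary has $N$ single-antenna users and a base station with $M$ antennas. In each fading block, all channel coefficients are i.i.d. $\mathcal{CN}(0,1)$. Signaling is Gaussian, the noise has unit power, and each system treats the other as noise.

The primary affects the secondary through three numbers. It has $K$ receive antennas, each tolerating interference $\Gamma$, and $L$ transmit antennas, which send independent signals of power $\sigma$ each.

| Primary system | $K$ | $L$ | $\sigma$ |
|---|---|---|---|
| Broadcast, total power $P_p$ | $N$ | $M$ | $P_p/M$ |
| MAC, power $\rho_p$ per user | $M$ | $N$ | $\rho_p$ |

Every statement below covers both rows.

## III. Cognitive MAC Channel

Secondary user $i$ has a forward channel $\mathbf h_i\in\mathbb C^m$ and a cross channel $\mathbf g_i=(g_{i1},\dots,g_{iK})$ to the primary. The channel from the primary to the secondary base station is the $m\times L$ matrix $\mathbf G_s$. A *policy* chooses powers $\rho_1,\dots,\rho_n$, possibly at random and with knowledge of all channels, subject to

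$$
0\le\rho_i\le\rho_s,\qquad \sum_{i=1}^n\rho_i|g_{i\ell}|^2\le\Gamma\quad(1\le\ell\le K).\tag{1}
$$

Define

$$
B=\sum_{i=1}^n\rho_i\mathbf h_i\mathbf h_i^\dagger,\qquad W=I+\sigma\mathbf G_s\mathbf G_s^\dagger,\qquad J=\mathbb E\log\det W .
$$

The constant $J$ depends only on $m$, $L$ and $\sigma$. The average throughput of the policy is

$$
\mathcal R=\mathbb E\log\det(W+B)-J,\tag{2}
$$

and $\mathcal R_{mac}^{opt}$ is its supremum over all policies.

For a positive definite $m\times m$ matrix $A$, the AM–GM inequality gives $\det A\le(\operatorname{tr}A/m)^m$. Since $\mathbb E\operatorname{tr}W=m(1+\sigma L)$, Jensen's inequality shows that every policy satisfies

$$
\mathcal R\le m\log\Big(1+\sigma L+\frac1m\,\mathbb E\operatorname{tr}B\Big)-J.\tag{3}
$$

### A. Achievable Scheme

Let

$$
T=(n\rho_s\Gamma^K)^{\frac1{K+1}},\qquad k=\frac T{\rho_s},\qquad a=\frac\Gamma T,\qquad\text{so that}\quad na^K=k.\tag{4}
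$$

The set of eligible users is $\mathcal A=\{i:|g_{i\ell}|^2<a\text{ for all }\ell\}$. The base station picks a random subset $\mathcal S\subseteq\mathcal A$ of size $s=\min(\lfloor k\rfloor,|\mathcal A|)$. These users transmit with power $\rho_s$, and the others are silent. Constraint (1) holds because $k\rho_sa=\Gamma$.

This is the rule of [1], where $k$ is written $\bar k_s$ and $\rho_sa$ is the interference quota. We denote its average throughput by $\mathcal R_{mac}$.

### B. Throughput Calculation

With $r=\min(m,L)$ and $d=\max(m,L)$, let

$$
\mathcal R_I=r\log\bigg(1+\sigma\exp\Big(\frac1r\sum_{j=1}^r\sum_{i=1}^{d-j}\frac1i-\gamma\Big)\bigg).
$$

**Theorem 1.** *If $T\to\infty$, threshold-based selection satisfies*

$$
-O\Big(\frac{\log T}{\sqrt T}\Big)\le\mathcal R_{mac}-(m\log T-J)\le O\Big(\frac1T\Big),\tag{5}
$$

*where*

$$
\mathcal R_I\le J<m\log(1+\sigma L).\tag{6}
$$

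*In particular, for fixed $\Gamma$ and all sufficiently large $n$,*

$$
\mathcal R_{mac}\ge\frac m{K+1}\log n+\frac m{K+1}\log(\rho_s\Gamma^K)-m\log(1+\sigma L),\tag{7}
$$

$$
\mathcal R_{mac}\le\frac m{K+1}\log n+\frac m{K+1}\log(\rho_s\Gamma^K)-\mathcal R_I+O\big(n^{-\frac1{K+1}}\big).\tag{8}
$$

*Proof:* See Appendix A. ∎

**Remark 1.** Bounds (7) and (8) are those of [1, Theorems 1 and 2]. The lower bound there carries a remainder $O(n^{-1/(K+1)}\log n)$. The strict inequality in (6), which holds whenever the primary transmits with positive power, makes that remainder unnecessary.

**Remark 2.** In [1], the second term of (7) and (8) is printed as $\frac1{K+1}\log(\rho_s\Gamma^K)$. The proof there arrives at $m\log(\rho_s\bar k_s)=m\log T$, and the factor $m$ is lost in the last substitution. This factor is necessary: by (5), one of the printed bounds fails when $m\ge2$ and $|\log(\rho_s\Gamma^K)|$ is large. The slip carries over to Corollaries 1 and 2 of [1], whose corrected form is Corollary 1 below.

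### C. Upper Bounds for Secondary Throughput

**Theorem 2.** *For every $n$ and every $\Gamma>0$,*

$$
\mathcal R_{mac}^{opt}\le m\log(1+\sigma L+cT)-J,\qquad c=\frac Km+\frac{(m+K)!}{m!}.\tag{9}
$$

*Together with Theorem 1, this gives $\mathcal R_{mac}^{opt}=\frac m{K+1}\log n+O(1)$ for fixed $\Gamma$.*

*Proof:* See Appendix B. ∎

Theorem 3 of [1] is the same upper bound on the growth rate, with remainder $O(\log\log n)$. Both of our theorems allow $\Gamma$ to vary, so they also give the cost of driving the interference to zero.

**Corollary 1.** *Let $\Gamma=\Theta(n^{-q})$. If $0\le q<1/K$, then $\mathcal R_{mac}$ and $\mathcal R_{mac}^{opt}$ both equal*

$$
\frac{m(1-qK)}{K+1}\log n+O(1).
$$

*If $q\ge1/K$, both are bounded.*

*Proof:* Substitute $T=\Theta\big(n^{(1-qK)/(K+1)}\big)$ into (5) and (9). ∎

### D. Discussion

The exponent $\frac1{K+1}$ comes from balancing two groups of users. Take any small threshold $a$ on the ratio of cross gain to forward gain. Users above it are limited by the interference budget, and together they deliver received power at most $K\Gamma/a$. Users below it are limited by their number, and they deliver mean power of order at most $\rho_sna^K$. The choice (4) makes both quantities of order $T$.

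The $\log\log n$ term in [1] arises from crediting every active user with the strongest of the $n$ forward channels. Theorem 2 shows that forward channel knowledge and power control together gain at most a constant.

## IV. Cognitive Broadcast Channel

### A. Achievable Scheme

Now $\mathbf h_i\in\mathbb C^m$ is the channel from the secondary base station to user $i$, and $\mathbf g_{s,i}\in\mathbb C^L$ is the channel from the primary to that user. The channel from the secondary base station to primary receive antenna $\ell$ is $\mathbf g_{p,\ell}\in\mathbb C^m$. Let $g_{\max}=\max_{\ell\le K}|\mathbf g_{p,\ell}|^2$.

As in [1] and [8], the base station uses orthonormal beams $\phi_1,\dots,\phi_m$ chosen independently of the channels. All beams carry the largest common power allowed by the tolerance $\Gamma$ and the total budget $P_s$:

$$
\beta=\min\Big(\frac\Gamma{g_{\max}},\frac{P_s}m\Big).\tag{10}
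$$

Beam $j$ goes to the user $i$ with the largest value of

$$
\mathsf{SINR}_{i,j}=\frac{\beta|\mathbf h_i^\dagger\phi_j|^2}{1+\beta\sum_{j'\ne j}|\mathbf h_i^\dagger\phi_{j'}|^2+\sigma|\mathbf g_{s,i}|^2}.
$$

A user who wins several beams decodes each one while treating the others as noise. By symmetry among the beams, the average throughput is

$$
\mathcal R_{bc}=m\,\mathbb E\log\Big(1+\max_{i\le n}\mathsf{SINR}_{i,1}\Big).\tag{11}
$$

### B. Throughput Calculation

Let $\mu_1=\mathbb E\,g_{\max}$ and $\mu_2=1/\mathbb E[1/g_{\max}]$.

**Theorem 3.** *Random beamforming satisfies*

$$
\mathcal R_{bc}=m\log\log n+m\,\mathbb E\log\beta+O\Big(\frac{\log\log n+1/\Gamma}{\log n}\Big),\tag{12}
$$

*where*

$$
-\log\Big(\mu_1+\frac{m\Gamma}{P_s}\Big)\le\mathbb E\log\beta-\log\Gamma\le\min(\gamma,-\log\mu_2).\tag{13}
$$

*In particular, for fixed $\Gamma$,*

$$
\mathcal R_{bc}\ge m\log(\Gamma\log n)-m\log\Big(\mu_1+\frac{m\Gamma}{P_s}\Big)-O\Big(\frac{\log\log n}{\log n}\Big),\tag{14}
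$$

$$
\mathcal R_{bc}\le m\log(\Gamma\log n)-m\log\mu_2+o(1).\tag{15}
$$

*Proof:* See Appendix C. ∎

**Remark 3.** Bounds (14) and (15) are those of [1, Theorems 4 and 5], with $o(1)$ in place of $O(1)$ in (15). When $m=K=1$, we have $\mu_2=0$ and (15) is void, but (13) remains finite.

**Remark 4.** For fixed $\Gamma$, the scheme is optimal to within a constant. Even without the primary, the sum capacity of a block is the maximum of $\log\det(I+\sum_ip_i\mathbf h_i\mathbf h_i^\dagger)$ over $p_i\ge0$ with $\sum_ip_i\le P_s$ [10]. Applying (20) below to each coordinate gives $\mathbb E\max_i|\mathbf h_i|^2\le m(1+\log n)$. The argument for (3) then bounds the average capacity by $m\log\big(1+P_s(1+\log n)\big)$.

**Corollary 2.** *If $\Gamma=\Theta\big((\log n)^{-q}\big)$ with $0<q<1$, then $\mathcal R_{bc}=(1-q)m\log\log n+O(1)$.*

*Proof:* By (13), $\mathbb E\log\beta=\log\Gamma+O(1)$, and the remainder in (12) tends to zero. ∎

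## V. Conclusion

The throughput laws of [1] follow from Jensen's inequality and elementary moment and tail calculations. In the uplink, a single threshold governs both the achievable scheme and the converse, and the two agree to within a constant. In the downlink, the primary affects the throughput of random beamforming, up to a vanishing term, only through the mean logarithm of the permitted power.

## Appendix A: Proof of Theorem 1

The selection does not depend on the forward channels. Given $\mathcal S$, their entries are therefore still i.i.d. $\mathcal{CN}(0,1)$. Hence $\mathbb E\operatorname{tr}B=m\rho_s\mathbb Es\le mT$, and (3) gives the upper bound in (5).

For the lower bound, let $\lambda\ge0$ be a uniformly chosen eigenvalue of $B/T=\frac1k\sum_{i\in\mathcal S}\mathbf h_i\mathbf h_i^\dagger$. The function $x\mapsto\log(1+Tx)$ is concave, increasing, and zero at $0$. Thus

$$
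\log(1+T\lambda)\ge\min(\lambda,1)\log(1+T)\ge(1-|\lambda-1|)\log(1+T).
$$

Since $W\succeq I$, it follows that

$$
\mathcal R_{mac}+J\ge\mathbb E\log\det(I+B)=m\,\mathbb E\log(1+T\lambda)\ge m\big(1-\mathbb E|\lambda-1|\big)\log(1+T).\tag{16}
$$

Given $\mathcal S$, each entry of $\sum_{i\in\mathcal S}\mathbf h_i\mathbf h_i^\dagger$ is a sum of $s$ independent terms of variance $1$. These terms have mean $1$ on the diagonal and mean $0$ elsewhere. Therefore

$$
\mathbb E(\lambda-1)^2=\frac1m\,\mathbb E\|B/T-I\|_F^2=\frac{m\,\mathbb Es+\mathbb E(k-s)^2}{k^2}.\tag{17}
$$

The count $|\mathcal A|$ is binomial with parameters $n$ and $p=(1-e^{-a})^K$. From $ae^{-a}\le1-e^{-a}\le a$ and (4), we get

$$
0\le k-np\le k(1-e^{-Ka})\le Kka=K\Gamma/\rho_s .
$$

As $s$ equals either $\lfloor k\rfloor$ or $|\mathcal A|$,

$$
\mathbb E(k-s)^2\le1+\mathbb E(k-|\mathcal A|)^2\le1+np+(k-np)^2=O(k).
$$

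So (17) is $O(1/T)$, and Cauchy–Schwarz gives $\mathbb E|\lambda-1|=O(T^{-1/2})$. Substituting into (16) proves (5).

We turn to (6). We have $J\le m\,\mathbb E\log(\operatorname{tr}W/m)<m\log(1+\sigma L)$, where Jensen's inequality is strict because $\operatorname{tr}W$ is not constant.

The bound $J\ge\mathcal R_I$ is from [9], and we include its short proof. Let $V$ be whichever of $\mathbf G_s\mathbf G_s^\dagger$ and $\mathbf G_s^\dagger\mathbf G_s$ is $r\times r$, and let $\nu$ be a uniformly chosen eigenvalue of $V$. Convexity of $x\mapsto\log(1+\sigma e^x)$ gives

$$
J=r\,\mathbb E\log(1+\sigma\nu)\ge r\log\big(1+\sigma e^{\mathbb E\log\nu}\big),\qquad \mathbb E\log\nu=\frac1r\,\mathbb E\log\det V.
$$

By Gram–Schmidt, $\det V$ is a product of $\mathrm{Gamma}(d-j+1,1)$ variables, $j=1,\dots,r$. Their logarithms have means $\sum_{i=1}^{d-j}1/i-\gamma$, so this lower bound equals $\mathcal R_I$.

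Finally, (7) and (8) follow from (4)–(6). For (7), the fixed positive gap $m\log(1+\sigma L)-J$ eventually exceeds the remainder in (5). ∎

## Appendix B: Proof of Theorem 2

Fix any policy, and take $a$ from (4). For each user, either $|\mathbf h_i|^2\le|\mathbf g_i|^2/a$ or $|\mathbf g_i|^2<a|\mathbf h_i|^2$. In both cases,

$$
\rho_i|\mathbf h_i|^2\le\frac{\rho_i|\mathbf g_i|^2}a+\rho_s|\mathbf h_i|^2\,\mathbf 1\big\{|\mathbf g_i|^2<a|\mathbf h_i|^2\big\}.\tag{18}
$$

Sum over $i$. The left side becomes $\operatorname{tr}B$. By (1), the first terms on the right add up to at most $K\Gamma/a=KT$.

The second terms do not depend on the policy. The event $|\mathbf g_i|^2<x$ requires each of $K$ independent unit exponentials to be below $x$, so its probability is at most $x^K$. Conditioning on $\mathbf h_i$, which is independent of $\mathbf g_i$, we obtain

$$
\mathbb E\operatorname{tr}B\le KT+\rho_sna^K\,\mathbb E|\mathbf h_1|^{2(K+1)}=\Big(K+\frac{(m+K)!}{(m-1)!}\Big)T=mcT.
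$$

Here we used $\rho_sna^K=T$ and $|\mathbf h_1|^2\sim\mathrm{Gamma}(m,1)$. Substituting into (3) gives (9). ∎

## Appendix C: Proof of Theorem 3

By (10), $1/\beta\le g_{\max}/\Gamma+m/P_s$, so

$$
\mathbb E[1/\beta]\le\mu_1/\Gamma+m/P_s.\tag{19}
$$

The lower bound in (13) now follows from $\mathbb E\log\beta\ge-\log\mathbb E[1/\beta]$. For the upper bound, use $\log\beta\le\log\Gamma-\log g_{\max}$. Jensen's inequality gives $\mathbb E\log g_{\max}\ge\log\mu_2$. Also $\mathbb E\log g_{\max}\ge-\gamma$, because $g_{\max}$ dominates a unit exponential.

It remains to prove (12). The variables $|\mathbf h_i^\dagger\phi_j|^2$ are i.i.d. unit exponentials. Define

$$
Z_i=|\mathbf h_i^\dagger\phi_1|^2,\qquad Y_i=\frac{P_s}m\sum_{j=2}^m|\mathbf h_i^\dagger\phi_j|^2+\sigma|\mathbf g_{s,i}|^2,\qquad X_i=\frac{Z_i}{1+Y_i}.
$$

The $Z_i$, the $Y_i$ and $\beta$ are mutually independent. Since $\beta\le P_s/m$,

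$$
\beta X_i\le\mathsf{SINR}_{i,1}\le\beta Z_i .
$$

For the upper bound, the union bound gives

$$
\mathbb E\max_iZ_i\le\int_0^\infty\min(1,ne^{-x})\,dx=1+\log n=:u.\tag{20}
$$

Applying Jensen's inequality conditionally on $\beta$, and then $\log(1+x)\le\log x+1/x$, we get

$$
\frac{\mathcal R_{bc}}m\le\mathbb E\log(1+\beta u)\le\log u+\mathbb E\log\beta+\frac{\mathbb E[1/\beta]}u .
$$

By (19), this is the upper half of (12).

For the lower bound, let $t=\log n-(m+L+1)\log\log n$, which is positive for large $n$. Conditioning on $Y_i$ gives

$$
\mathbb P(X_i>t)=\mathbb E\,e^{-t(1+Y_i)}=\frac{e^{-t}}{(1+tP_s/m)^{m-1}(1+\sigma t)^L}=\Theta\Big(\frac{\log^2n}n\Big).
$$

Hence $\mathbb P(\max_iX_i\le t)\le e^{-n\mathbb P(X_1>t)}\le1/n$ for large $n$. This event is independent of $\beta$, so

$$
\frac{\mathcal R_{bc}}m\ge\Big(1-\frac1n\Big)\mathbb E\log(1+\beta t)\ge\Big(1-\frac1n\Big)\big(\log t+\mathbb E\log\beta\big).
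$$

Since $\log t=\log\log n-O\big(\frac{\log\log n}{\log n}\big)$ and $\mathbb E\log\beta\le\log(P_s/m)$, this is the lower half of (12). Bounds (14) and (15) follow from (12) and (13). ∎
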